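\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\panel}[4]{\begin{scope}[xshift=#1cm]
  \draw[gray,thin] (0,0) rectangle (4,4);
  \draw[orange] #2; \draw[blue] #3;
  \fill (1.3,2) circle (2.5pt) (3.3,2) circle (2.5pt)
        (2.2,1) circle (2.5pt) (2.2,3) circle (2.5pt);
  \node[below] at (2,0) {\small #4};
\end{scope}}

\title{Rerouting Forests on Surfaces with Four Moves per Crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brand et al.\ [ESA 2026] proved that any embedding of a forest on the torus can be turned into any other with the same vertex positions by redrawing one edge at a time, without ever creating a crossing. Their bound on the number of moves is exponential. We give a short, self-contained proof that spends four moves on each crossing between the two embeddings. For inputs with $s$ segments, it yields $O(s^2)$ moves and intermediate embeddings with $O(s^3)$ segments. The same proof works on every closed surface other than the sphere, orientable or not.
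\end{abstract}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.65,thick]
\panel{0}{(1.3,2)--(1.3,3.4)--(3.3,3.4)--(3.3,2)}{(2.2,1)--(2.2,3)}{start}
\panel{4.5}{(1.3,2)--(0,2) (4,2)--(3.3,2)}{(2.2,1)--(2.2,3)}{1.\ redraw $e$}
\panel{9}{(1.3,2)--(0,2) (4,2)--(3.3,2)}
  {(2.2,1)--(2.2,1.85)--(2.7,1.85)--(2.7,0) (2.7,4)--(2.7,2.15)--(2.2,2.15)--(2.2,3)}
  {2.\ redraw $f$}
\panel{13.5}{(1.3,2)--(3.3,2)}
  {(2.2,1)--(2.2,1.85)--(2.7,1.85)--(2.7,0) (2.7,4)--(2.7,2.15)--(2.2,2.15)--(2.2,3)}
  {3.\ redraw $e$}
\panel{18}{(1.3,2)--(3.3,2)}
  {(2.2,1)--(2.2,1.6)--(0.9,1.6)--(0.9,2.4)--(2.2,2.4)--(2.2,3)}{4.\ redraw $f$}
\end{tikzpicture}
\caption{Four moves on the torus push the edge $f$ (blue) over an endpoint of the edge $e$ (orange).}
\label{fig:four}
\end{figure}

\section{Introduction}
\label{sec:intro}

Pin the vertices of a graph to distinct points of a surface $\Sigma$. An \emph{embedding} draws the edges as simple arcs whose interiors avoid the vertices and each other. A \emph{move} redraws a single edge so that the result is again an embedding. Given a blue embedding $\cB$ and a red embedding $\cR$, we look for a \emph{reconfiguration sequence}, that is, a sequence of moves leading from $\cB$ to $\cR$.

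Brand et al.~\cite{Brand} showed that such a sequence always exists for a forest on the torus, and on orientable surfaces of higher genus. Their detours cross the sides of a fixed fundamental polygon, so they first clear these sides of all edges, which is the source of their exponential bound. They then augment the forest to a tree, and install the red edges one by one with the help of auxiliary paths and three kinds of detours.

We keep two of their ideas: the edges are installed from the leaves to the root, and a curve that is in the way is pushed around the subtree that is already in place. Everything else is replaced by the observation that any such push takes four moves (Figure~\ref{fig:four}). These moves use a non-separating curve in the complement of the \emph{current} drawing, so nothing has to be cleared in advance. They also leave no trace of that curve, so its complexity does not accumulate.

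\paragraph{Related Work.}
The problem is due to Ito et al.~\cite{Ito}. They characterized the reconfigurable pairs of matchings in the plane, where two edges can already be stuck, and showed that a matching of two edges is never stuck on an orientable surface of positive genus. Goetze, Sommer, and Ueckerdt~\cite{GSU} extended the characterization in the plane to all planar graphs.

Our four moves have a close precedent in the work of Aramayona, de Pool, and Fern\'andez on matching arc complexes~\cite[Section~3]{APF}. For a matching of two edges on an orientable surface of positive genus, they connect two interior-disjoint drawings of one edge in two steps if their union is non-separating, and in four steps otherwise. Lemma~\ref{lem:push} is a quantitative version of the second case for arbitrary forests, on surfaces that need not be orientable. To find a non-separating curve, we use Eppstein's tree--cotree decomposition~\cite{Eppstein}, and we include the short argument.

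Table~\ref{tab:results} compares the bounds. In the polyline setting of~\cite{Brand}, our proof also settles two conjectures made there: forests can be reconfigured on non-orientable surfaces, as conjectured, while the conjectured exponential lower bound fails for the three measures in the table.

\begin{table}[htb]
\centering
\caption{Bounds on the torus for a forest with $c$ components. The input has $s$ segments, of which $k$ meet the boundary of the fundamental square.}
\label{tab:results}
\smallskip
\begin{tabular}{lccc}
\toprule
 & moves & segments per embedding & time\\
\midrule
Brand et al.~\cite{Brand} & $O(c\,3^k s^2)$ & $O(c^2 3^{2k}s^3)$ & $O(c^3 3^{3k}s^5)$\\
Theorem~\ref{thm:main} & $O(s^2)$ & $O(s^3)$ & $O(s^5)$\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}
\label{sec:pre}

Throughout, $\Sigma$ is a closed connected surface other than the sphere, so its Euler characteristic is at most~$1$. It is given as a convex polygon $P$ whose sides are glued in pairs by affine maps; for the torus, $P$ is the unit square. A \emph{segment} is a line segment in $P$, and all curves are polylines. As in~\cite{Brand}, the input forest $F$ has no isolated vertices. An embedding of $F-e$ still includes all vertices of $F$.

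We also adopt the convention of~\cite{Brand} that a new curve may \emph{follow} existing ones at a sufficiently small distance, which is left unspecified. Following $\ell$ segments takes $O(\ell)$ segments and $O(\ell)$ time; the bit length of coordinates is not counted.

A \emph{map} $K$ is a connected plane straight-line graph in $P$ that contains $\partial P$ and whose nodes on glued sides match. We view it as a graph on $\Sigma$, whose faces are open disks, and write $|K|$ for its number of segments. A path or cycle in the dual graph can be drawn as a simple curve that crosses just the corresponding segments of $K$: in each visited face, follow the boundary from entry to exit. This takes $O(|K|)$ segments and time, and adding the curve to $K$ gives a map of size $O(|K|)$.

We write $+$ for the symmetric difference of sets of faces or segments of a map, refining the map when necessary. For a set $U$ of faces, $\partial U$ consists of the segments that have a face of $U$ on exactly one side. All degrees in $\partial U$ are even, and $\partial U+\partial U'=\partial(U+U')$. A cycle is \emph{separating} if its removal disconnects $\Sigma$, or equivalently, if it has the form $\partial U$. A closed curve crosses a separating cycle an even number of times.

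\section{Reconfiguring Embeddings of a Forest on a Surface}
\label{sec:forest}

\begin{theorem}
\label{thm:main}
Let $\cB$ and $\cR$ be embeddings of a forest $F$ on $\Sigma$ with the same vertex positions, and let $s$ be the total number of segments in $\cB$, $\cR$, and $\partial P$. Then $\cB$ can be reconfigured to $\cR$ in $O(s^2)$ moves, through embeddings with $O(s^3)$ segments each. An explicit list of these embeddings can be computed in time proportional to its total number of segments, which is $O(s^5)$.
\end{theorem}

The constants do not depend on $\Sigma$. In~\cite{Brand}, an input segment may cross $\partial P$ once; cutting it there at most doubles the number of segments. Hence Theorem~\ref{thm:main} implies the main theorem of~\cite{Brand} and, with a $4g$-gon for $P$, its corollary for genus~$g$.

We first show how to draw one edge, and then how to push one edge across a disk.

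\begin{lemma}
\label{lem:route}
Let $H$ be a subgraph of a map $K$. Suppose that $H$ is a forest, or that it has exactly one cycle and this cycle is non-separating. Then the dual graph stays connected when the duals of the segments of $H$ are deleted. Hence, in $O(|K|)$ time, any two nodes can be joined by an arc with $O(|K|)$ segments whose interior avoids $H$.
\end{lemma}

\begin{proof}
Otherwise, let $U$ be the set of faces in one component. Then $\partial U$ is a nonempty subgraph of $H$ with even degrees. So it is the unique cycle of $H$, and this cycle is separating, a contradiction. For the arc, draw a path in the remaining dual graph between faces incident to the two nodes.
\end{proof}

\begin{lemma}
\label{lem:push}
Let $e$ and $f$ be distinct edges of $F$, and let $\cE$ and $\cE'$ be embeddings of $F-e$ contained in a map $K$. Suppose that $\cE'$ arises from $\cE$ by replacing a subarc $\alpha$ of the curve of $f$ with an arc $\alpha'$, where $\alpha\cup\alpha'$ is the boundary of a closed disk $D$. Then at most four moves take any embedding of $F$ that extends $\cE$ to one that extends $\cE'$. The new curves have $O(|K|)$ segments and can be found in $O(|K|)$ time.
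\end{lemma}

\begin{proof}
The only cycle of $H=\cE\cup\alpha'$ is $\partial D$. Pick a segment $a$ of $K$ on $\alpha$, so that $H-a$ is a forest.

\emph{Step 1: Find a non-separating curve that avoids $H$.}
Extend $H-a$ to a spanning tree $T$ of $K$. By Lemma~\ref{lem:route}, the dual graph has a spanning tree $T^*$ that does not cross $T$. If $K$ has $n$ nodes and $\varphi$ faces, the two trees account for $n+\varphi-2$ segments, whereas $|K|\ge n+\varphi-1$ by Euler's formula. Let $h$ be a leftover segment, and draw the cycle that its dual closes in $T^*$ as a simple closed curve $\gamma$. The cycle that $h$ closes in $T$ crosses $\gamma$ exactly once, so $\gamma$ is non-separating. Moreover, $\gamma$ can cross $H$ only on $a$, and at most once. Since $\partial D$ is separating, $\gamma$ avoids $H$.

\emph{Step 2: Attach it to $f$.}
By Lemma~\ref{lem:route}, some arc that avoids $H-a$ joins a point of $\gamma$ to the midpoint of $a$. Take a minimal subarc from $\gamma$ to $a$, and thicken it to a thin band $Q$ that has one end on $\gamma$, has its other end $\beta$ on $a$, and otherwise avoids $H\cup\gamma$. Then $C=\gamma+\partial Q$ is a simple closed curve that meets $H$ exactly in $\beta$. Replacing $\beta$ with the rest of $C$ in the curve of $f$ turns $\cE$ into a third embedding $\cE''$ of $F-e$.

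\emph{Step 3: Make the moves.}
Each of the graphs $\cE\cup\cE''=\cE''\cup\beta$ and $\cE''\cup\cE'=\cE''\cup\alpha'$ is a forest plus one arc. Their unique cycles are
\[
  \gamma+\partial Q \qquad\text{and}\qquad \gamma+\partial Q+\partial D,
\]
respectively. If either had the form $\partial U$, then so would $\gamma$. Thus both are non-separating, and Lemma~\ref{lem:route} provides the two curves for $e$ in the following moves (see Figure~\ref{fig:four}).
\begin{enumerate}
\item Redraw $e$ so that it avoids $\cE\cup\cE''$.
\item Redraw $f$ as in $\cE''$.
\item Redraw $e$ so that it avoids $\cE''\cup\cE'$.
\item Redraw $f$ as in $\cE'$.
\end{enumerate}
The construction consists of a constant number of graph searches and insertions of curves, each in a map of size $O(|K|)$. This gives the bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Triangulate $P$ by a map $S$ of size $O(s)$ that contains $\cR$. Using one move per edge, perturb the blue curves into \emph{general position}: apart from their endpoints, they meet $S$ only in proper crossings away from the nodes. They still have $O(s)$ segments, so they cross $S$ only $O(s^2)$ times. Let $\chi=O(s^2)$ be the number of these crossings that lie on $\cR$.

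\emph{The sequence.}
Root each tree of $F$, and process every edge after all edges below it. We maintain that the processed edges are drawn as in $\cR$, and that the edges still waiting are in general position.

Let $e=xy$ be the next edge, where $x$ is the child, and let $r$ be its red curve. Let $\cE$ be the current embedding of $F-e$. The subtree rooted at $x$ is a component $X$ of $\cE$, and it is drawn as in $\cR$. If $\cE$ does not cross $r$, we redraw $e$ as $r$, and $e$ is processed.

Otherwise, let $p$ be the first crossing on $r$, starting from $x$. It lies on a waiting edge $f$. Together with the part of $r$ from $x$ to $p$, the component $X$ forms a tree $Y$. This tree meets the rest of $\cE$ only in its leaf $p$. It also meets the rest of $\cR$ only in $p$, because $e$ is the only edge that leaves the subtree. Let $\alpha'$ start on $f$ just to one side of $p$, follow $Y$ all the way around, and end on $f$ just to the other side of $p$. Let $\alpha$ be the short piece of $f$ through $p$ between these two points. Then $\alpha\cup\alpha'$ bounds a thin disk around $Y$, and Lemma~\ref{lem:push} replaces $\alpha$ with $\alpha'$ in at most four moves. We repeat such \emph{pushes} until $\cE$ no longer crosses $r$, and then redraw $e$ as $r$.

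Since $\alpha'$ avoids $\cR$, each push removes one crossing between the waiting edges and $\cR$, and creates none. So there are at most $\chi$ pushes altogether. If $F$ has $m$ edges, we reach $\cR$ after at most $4\chi+2m=O(s^2)$ moves, including the perturbation.

\emph{Size.}
As the map $K$ in Lemma~\ref{lem:push}, we use the overlay of $S$, $\cE$, and $\alpha'$. It contains neither the curve of $e$ nor any temporary curve from an earlier push. The initial overlay has size $O(s^2)$. Each push adds $O(s)$ to this size: the arc $\alpha'$ follows each segment of $Y\subseteq S$ twice, and it crosses each segment of $S$ at most twice, namely next to its endpoints. Processed edges lie in $S$ and add nothing. Hence $|K|=O(s^2+\chi s)=O(s^3)$ throughout, and by Lemma~\ref{lem:push} every embedding in the sequence has $O(s^3)$ segments.

\emph{Time.}
Brute force gives $S$ and the initial overlay in $O(s^3)$ time. Finding $p$ and $\alpha'$, applying Lemma~\ref{lem:push}, and updating $K$ take $O(|K|)$ time. So each embedding is produced in $O(s^3)$ time, which matches the bound on its size, and the total is $O(s^5)$. This compares the time with the worst-case output size, as does the analysis in~\cite{Brand}. Proportionality on every single input is then a formality: list each embedding with at least $s^3$ segments by subdividing one of them, which changes no curve.
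\end{proof}

\section{Open Problems}
\label{sec:open}

\begin{enumerate}
\item Are $\Omega(s^2)$ moves ever necessary? Can the intermediate embeddings be kept to $o(s^3)$ segments?
\item For general graphs, reconfiguration can fail on every surface~\cite{Brand}. The complexity of deciding whether it is possible, raised in~\cite{Brand,GSU}, remains open even on the torus.
\end{enumerate}

\end{document}
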